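\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Card}{Card}
\title{Codes, Rauzy induction and interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all morphisms which decode a regular interval exchange set into a regular interval exchange set. They are the products of the coding morphism of a maximal bifix code and of steps of Rauzy induction. The analogous statement holds for uniformly recurrent tree sets. We also show that, up to conjugacy, interval exchanges are preserved by decoding with any finite code, and we describe all morphisms from one regular interval exchange set into another.
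\end{abstract}
\tableofcontents

\section{Introduction}
A series of papers beginning with~\cite{BDPRR} has related bifix codes to symbolic dynamics and to free groups. In one of them, Berth\'e, De Felice, Dolce, Leroy, Perrin, Reutenauer and Rindone prove that if $S$ is a regular interval exchange set and $g$ is a coding morphism for a finite $S$-maximal bifix code, then $g^{-1}(S)$ is a regular interval exchange set~\cite[Theorem 3.13]{BIE}. This closure property was extended to uniformly recurrent tree sets (also called minimal dendric sets) in~\cite{MBD}, and to eventually dendric sets in~\cite{DP21}. The recurrence of decodings has been studied by profinite methods in~\cite{Costa,ACG}.

These closure theorems enlarge the family of sets but keep the same codes. We ask instead which morphisms can take the place of $g$. An arbitrary maximal prefix code will not do~\cite[Example 3.16]{BIE}. On the other hand, Rauzy induction~\cite{Rauzy,DP17} decodes a regular interval exchange by codes which are not bifix. To treat both operations together, we call \emph{decoding} of $S$ by a morphism $f:B^*\to A^*$ the largest biextendable subset $S_f$ of $f^{-1}(S)$. For a maximal bifix code, this is $f^{-1}(S)$ itself.

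Our main result (Theorem~\ref{thMain}) is that these two operations generate everything. If $S$ is a regular interval exchange set and $f$ is any morphism, then $S_f$ is a regular interval exchange set on $B$ if and only if
\[
f=g\circ\theta_1\circ\cdots\circ\theta_n ,
\]
where $g$ is a coding morphism for a finite $S$-maximal bifix code and the $\theta_i$ come from successive steps of left or right Rauzy induction. The set $f^{-1}(S)$ itself is a regular interval exchange set on $B$ exactly when $f$ has this form with $n=0$. Sufficiency is a combination of~\cite{BIE} and~\cite{Rauzy,DP17}, and the new part is necessity. We prove the equivalence for all uniformly recurrent tree sets (Theorem~\ref{thTree}), so that the main theorem of~\cite{MBD} also becomes a characterization.

Three further results complete the picture.
\begin{itemize}
\item Up to conjugacy, the hypotheses ``regular'', ``maximal'' and ``bifix'' can be dropped. Any nonempty decoding of a minimal interval exchange set by a finite code is conjugate to an interval exchange set (Theorem~\ref{thConj}).
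\item The theorem of~\cite{BIE} extends to exchanges with flips when the words of the code contain an even number of flipped letters. Among uniformly recurrent tree sets, this is its exact range (Theorem~\ref{thFlips}).
\item Every nontrivial morphism, injective or not, which maps one regular interval exchange set into another comes from an interval exchange made of powers of the second transformation (Theorem~\ref{thRigid}). We do not obtain such a description for noninjective morphisms between general tree sets.
\end{itemize}

Let us mention the closest earlier work. A morphism which maps some Sturmian word to a Sturmian word is a product of elementary ones (Mignosi, S\'e\'ebold and Berstel, see~\cite[Chapter 2]{Lothaire}). Corollary~\ref{corSame} extends this to any number of letters; for three intervals, see also~\cite{AMP}. Gheeraert~\cite{Gh} determined the morphisms which preserve \emph{all} tree sets, or \emph{all} regular interval exchange sets, on a given alphabet. Here the set is fixed and there are many more morphisms. It is shown in~\cite{MBD} that a basis of the free group contained in a uniformly recurrent tree set comes from a product of elementary automorphisms. We have in addition to recover the bifix code and to keep all intermediate sets in the family. Our method is a folding in the sense of Stallings~\cite{Stallings}. The choice of the folds uses a relation between letters which underlies the graphs of Gheeraert and Leroy~\cite{GL}.

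The paper is organized as follows.

Section~\ref{secPrel} collects definitions and known results. In Section~\ref{secDec} we study decodings by injective morphisms and prove the closure up to conjugacy.

In Section~\ref{secTree} we define Rauzy morphisms for tree sets and prove the decomposition theorem. We specialize it to interval exchanges in Section~\ref{secIET}, where we also treat flips.

Section~\ref{secMorph} deals with arbitrary morphisms between regular interval exchange sets.

\section{Tree sets and interval exchanges}\label{secPrel}
\subsection{Words and shift spaces}
Alphabets are finite and have at least two letters. Morphisms are nonerasing, except in Section~\ref{secMorph}. A set of words is \emph{on} $A$ if it contains $A$ and the factors of its elements. It is \emph{biextendable} if it contains the factors of its elements and each of its words $w$ extends to a word $awb$ of the set, with $a,b$ letters. Its \emph{complexity} counts its words of each length.

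For a biextendable set $S$, let $\Omega(S)$ be the space of all $x\in A^\Z$ whose factors are in $S$, and let $\sigma$ be the shift. We write $x_{[i,j[}=x_i\cdots x_{j-1}$. The \emph{past} of $x$ is $\cdots x_{-2}x_{-1}$ and its \emph{future} is $x_0x_1\cdots$. The cylinder $[u\cdot v]$ is the set of $x\in\Omega(S)$ whose past ends with $u$ and whose future begins with $v$. Two sets are \emph{conjugate} if their shift spaces are topologically conjugate. A morphism $f$ acts on two-sided words by $f(y)=\cdots f(y_{-1})\cdot f(y_0)f(y_1)\cdots$.

The set $S$ is \emph{uniformly recurrent} if each of its words occurs in all its long enough words, that is, if $\Omega(S)$ is minimal. In this case no proper infinite subset of $S$ is closed under taking factors.

\subsection{Tree sets}
For $w\in S$, let $L(w)$ and $R(w)$ be the sets of letters $a$ such that $aw\in S$ and $wa\in S$ respectively. The word $w$ is \emph{right-special} if $\Card R(w)\ge2$, and \emph{left-special} if $\Card L(w)\ge 2$. For $m,n\ge1$, let $G_{m,n}(w)$ be the bipartite graph whose edges are the pairs $(u,v)$ with $|u|=m$, $|v|=n$ and $uwv\in S$. We call $u$ a left vertex and $v$ a right vertex. The \emph{extension graph} of $w$ is $G(w)=G_{1,1}(w)$. A \emph{tree set} is a biextendable set whose extension graphs are all trees. A \emph{minimal tree set} is a uniformly recurrent one.

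A \emph{first return word} to $u$ is a nonempty word $r$ such that $ur\in S$ and $u$ occurs in $ur$ exactly twice, as a prefix and as a suffix. The following facts are from~\cite[Sections 3 and 4]{ACT}.

\begin{theorem}\label{thACT}
Let $S$ be a tree set on $A$. Its complexity is $(\Card A-1)n+1$ and all the graphs $G_{m,n}(w)$ are trees. If $S$ is minimal, the first return words to any word of $S$ generate the free group on $A$.
\end{theorem}

In particular, if $S$ is a minimal tree set, no past or future in $\Omega(S)$ is periodic, and all nonempty cylinders are uncountable.

\subsection{Interval exchange transformations}
A \emph{semi-interval} is a nonempty interval $[s,t[$. An \emph{interval exchange transformation} $T$ on the alphabet $A$ is given by a partition $(I_a)_{a\in A}$ of a semi-interval, by default $[0,1[$, in semi-intervals, and by numbers $\alpha_a$ such that the sets $J_a=I_a+\alpha_a$ also form a partition of it. One sets $T(z)=z+\alpha_a$ on $I_a$. For $w=a_0\cdots a_{n-1}$, put
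\[
I_w=\bigcap_{0\le i<n}T^{-i}(I_{a_i}),\qquad \alpha_w=\sum_{0\le i<n}\alpha_{a_i},\qquad J_w=T^n(I_w)=I_w+\alpha_w .
\]
These sets are empty or semi-intervals. The \emph{interval exchange set} of $T$ is $F(T)=\{w\mid I_w\ne\emptyset\}$. Its complexity is at most linear, and $uv\in F(T)$ if and only if $J_u\cap I_v\neq\emptyset$. We denote by $\Sigma(z)\in\Omega(F(T))$ the two-sided coding of the orbit of $z$.

The transformation is \emph{minimal} if all its orbits are dense. Then $F(T)$ is uniformly recurrent, $\Sigma$ is injective, and the length of $I_w$ tends to $0$ as $|w|\to\infty$. It is \emph{regular} if the left ends of the $I_a$ which are interior to the domain, called \emph{inner separation points}, have infinite and disjoint orbits. A regular transformation is minimal~\cite{Keane}. We refer to~\cite[Section 2]{BIE} for these facts. The next lemma is standard.

\begin{lemma}\label{lemPi}
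Let $T$ be regular and let $S=F(T)$.
\begin{enumerate}
\item[\rm(i)] Each $z\in\,]0,1[$ is interior to intervals $I_w$ with $w$ of every length, or to intervals $J_w$ with $w$ of every length.
\item[\rm(ii)] There is a continuous map $\pi_T:\Omega(S)\to[0,1]$ such that $\pi_T([\cdot w])=\overline{I_w}$ and $\pi_T(\sigma x)=\pi_T(x)+\alpha_{x_0}$. Two points have the same image if and only if they have the same past or the same future. The fibres of $\pi_T$ are finite, and all but countably many are singletons.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $0$ is the image of an inner separation point. Hence an end of some $I_w$ lying in $]0,1[$ has the form $T^{-i}(\gamma)$ with $i\ge0$, and an end of some $J_w$ lying in $]0,1[$ has the form $T^j(\gamma')$ with $j\ge1$, where $\gamma,\gamma'$ are inner separation points. By regularity no point has both forms. This proves (i).

Let $\pi_T(x)$ be the common point of the closures of $J_{x_{[-n,0[}}\cap I_{x_{[0,n[}}$. Since the lengths of the $I_w$ and $J_w$ tend to $0$, the map is continuous, and $\pi_T(x)$ is determined by the past of $x$ as well as by its future. The two formulas follow from the definition and from $\pi_T(\Sigma(z))=z$. A point lies in at most two of the $\overline{I_w}$ with $|w|=n$, and in only one unless it is a common end of two of them. The same holds for the $\overline{J_w}$. With (i), this gives the remaining assertions.
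\end{proof}

A tree set is \emph{planar} if there are two total orders $<_1,<_2$ on the alphabet such that, for any edges $(a,b),(a',b')$ of a graph $G(w)$, $a<_2a'$ implies $b\le_1b'$. We use the theorem of~\cite{FZ} in the form given in~\cite[Theorem 4.3]{BIE}.

\begin{theorem}[Ferenczi, Zamboni]\label{thFZ}
The regular interval exchange sets on $A$ are the minimal planar tree sets on $A$.
\end{theorem}

For distinct letters $c,e$, define two morphisms fixing all letters except $e$ by
\[
\theta_{c,e}(e)=ce,\qquad \tilde\theta_{c,e}(e)=ec .
\]
Let $T$ be regular. Suppose that $I_e$ is the first or the last of the $I_a$, and that $I_e\subset J_c$. The first return map $V$ of $T$ to the complement of $I_e$ is then a regular interval exchange on $A$, and $\theta_{c,e}(F(V))\subset F(T)$. Symmetrically, if $J_e$ is the first or the last of the $J_a$ and $J_e\subset I_c$, the same holds for the first return map to the complement of $J_e$ and for $\tilde\theta_{c,e}$. The passage from $T$ to $V$ is a \emph{step of Rauzy induction}. Exactly one step is possible at each end of the domain. See~\cite{Rauzy} for the right end and~\cite{DP17} for both ends.

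\subsection{Bifix codes}
A \emph{prefix code} is a set of nonempty words none of which is a proper prefix of another. \emph{Suffix codes} are defined in the same way, and a \emph{bifix code} is both. A code of one of these kinds contained in $S$ is \emph{$S$-maximal} if it is maximal for inclusion among those of the same kind contained in $S$. A \emph{coding morphism} for $X$ maps an alphabet $B$ bijectively onto $X$.

\begin{theorem}\label{thKnown}
Let $S$ be a minimal tree set on $A$.
\begin{enumerate}
\item[\rm(i)] Every finite bifix code in $S$ is contained in a finite $S$-maximal one. The latter is also $S$-maximal as a prefix code and as a suffix code \cite[Theorems 4.4.3 and 4.2.2]{BDPRR}.
\end{enumerate}
Let $g:B^*\to A^*$ be a coding morphism for a finite $S$-maximal bifix code $X$.
\begin{enumerate}
\item[\rm(ii)] One has $\Card X=d(\Card A-1)+1$ for an integer $d\geq 1$, the $S$-degree of $X$, and $d=1$ only for $X=A$ \cite{FIB}.
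\item[\rm(iii)] The set $g^{-1}(S)$ is a minimal tree set on $B$ \cite[Theorem 6.1]{MBD}.
\item[\rm(iv)] If $S=F(T)$ with $T$ regular, the map $T_g$ equal to $T^{|g(b)|}$ on $I_{g(b)}$ is a regular interval exchange on $B$, and $g^{-1}(S)=F(T_g)$ \cite[Theorems 3.12 and 3.13]{BIE}.
\end{enumerate}
\end{theorem}

\section{Decoding by a morphism}\label{secDec}
Let $S\subset A^*$ be biextendable and let $f:B^*\to A^*$ be a morphism. The \emph{decoding} $S_f$ is the largest biextendable subset of $f^{-1}(S)$. Equivalently,
\[
\Omega(S_f)=\{y\in B^\Z\mid f(y)\in\Omega(S)\}.
\]
One has $(S_f)_h=S_{f\circ h}$. Excluding erasing morphisms costs nothing here: if $f(b)=\varepsilon$, then $b^*\subset S_f$, so that neither $S_f$ nor $f^{-1}(S)$ is a uniformly recurrent set on $B$. Throughout, we set $\ell=\max_{b\in B}|f(b)|$.

\subsection{Injective morphisms}
We first give a condition which forces injectivity.

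\begin{lemma}\label{lemInj}
Suppose that $S_f$ has at most linear complexity and that $\Omega(S_f)$ carries an invariant probability measure of full support. Then $f$ is injective on $S_f$.
\end{lemma}
\begin{proof}
Let $u\ne v$ be words of $S_f$ with $f(u)=f(v)$. Neither is a prefix of the other. Since $[\cdot u]$ has positive measure, there is $\kappa>0$ such that, for large $n$, some word of $S_f$ of length $n$ contains at least $\kappa n$ disjoint occurrences of $u$. Replacing any subset of them by $v$ does not change the image under $f$, and so gives a word of $S_f$. We obtain at least $2^{\kappa n}$ distinct words of length at most $n|v|$, a contradiction.
\end{proof}

The following statement is a variant of the classical theory of the degree of a code (see~\cite[Chapter 9]{BPR}, and compare~\cite[Section 7]{Costa}).

\begin{proposition}\label{propCut}
Let $S$ be uniformly recurrent. Suppose that $B\subset S_f$ and that $f$ is injective on $S_f$. Then $f$ is a homeomorphism from $\Omega(S_f)$ onto a clopen subset of $\Omega(S)$.
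\end{proposition}
\begin{proof}
Call \emph{cutting} of $x\in\Omega(S)$ a set $C\subset\Z$, unbounded in both directions, such that $x_{[i,j[}\in f(B)$ for all consecutive elements $i<j$ of $C$. The cuttings containing $0$ correspond bijectively to the words $y$ with $f(y)=x$. By injectivity,
\begin{equation}\label{eqCut}
\text{two cuttings of $x$ which contain $i$ and $j$ coincide on $[i,j]$.}
\end{equation}
Let $d$ be the largest number of pairwise disjoint cuttings of a point of $\Omega(S)$. Thus $1\le d\le\ell$. The tuples $(x,C_1,\ldots,C_d)$ formed of a point and $d$ disjoint cuttings of it make up a shift space. Let $Z$ be a minimal subshift of it. Since $\Omega(S)$ is minimal, $Z$ projects onto $\Omega(S)$.

Fix $(x,C_1,\ldots,C_d)\in Z$ and a cutting $C$ of $x$. We show that $C$ is one of the $C_i$. The set $C\cap\bigcup_iC_i$ is unbounded in both directions, since otherwise a limit of shifts would have $d+1$ disjoint cuttings. Suppose that $C$ contains $p\in C_i$ and $q\in C_j$, with $p<q$ and $i\ne j$. By minimality of $Z$, there is $t>q-p$ such that the tuple has the same pattern on $[p,q]$ and on $[p+t,q+t]$. Form two cuttings of $x$ as follows. The first follows $C_i$ up to $p$, then $C$ up to $q$, then $C_j$. The second follows $C_i$ up to $p+t$, then $C+t$ up to $q+t$, then $C_j$. Both contain $p$ and $q+t$, but only the first contains $q$. This contradicts~\eqref{eqCut}. So $C$ meets a single $C_i$, and $C=C_i$ by~\eqref{eqCut}.

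Hence at most one cutting of $x$ contains $0$, and $f$ is injective on $\Omega(S_f)$. Its image and the complement of its image are the projections of the two compact subsets of $Z$ defined by $0\in\bigcup_i C_i$ and by $0\notin\bigcup_i C_i$. So the image is clopen.
\end{proof}

\subsection{Closure up to conjugacy}
The next theorem applies in particular to every finite code, after discarding the words which the decoding does not use.

\begin{theorem}\label{thConj}
Let $T$ be a minimal interval exchange, let $S=F(T)$, and let $f:B^*\to A^*$ be a morphism with $B\subset S_f$. Then $S_f$ is conjugate to an interval exchange set $F(V)$ if and only if $f$ is injective on $S_f$. In this case there is a conjugacy from $F(V)$ to $S_f$ given by a letter-to-letter morphism, for a suitable $V$.
\end{theorem}
\begin{proof}
The set $F(V)$ has at most linear complexity, and Lebesgue measure gives an invariant measure of full support on $\Omega(F(V))$. Both properties are preserved by conjugacy, so the condition is necessary by Lemma~\ref{lemInj}.

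Conversely, let $Y=f(\Omega(S_f))$. By Proposition~\ref{propCut}, there is $m\ge\ell$ such that the central word $x_{[-m,m[}$ determines whether $x\in Y$ and, if so, the letter $y_0$ of $y=f^{-1}(x)$. Let $E$ be the set of central words of the points of $Y$, and let $\rho:E\to B$ give the corresponding letter. For $e=uv\in E$ with $|u|=|v|=m$, put $K_e=J_u\cap I_v$. Let $K$ be the union of these disjoint semi-intervals. Then $z\in K$ if and only if $\Sigma(z)\in Y$.

The homeomorphism $\Phi=f\circ\sigma\circ f^{-1}$ of $Y$ sends $x=f(y)$ to $\sigma^{|f(y_0)|}(x)$. Define $V=T^{|f(\rho(e))|}$ on $K_e$. This is a translation on $K_e$ because $m\geq\ell$. We have $\Sigma\circ V=\Phi\circ\Sigma$, the map $\Sigma$ is injective, and $\Phi$ preserves each $\sigma$-orbit. Hence $V$ is a bijection of $K$. After sliding the components of $K$ together, it is an interval exchange on the alphabet $E$.

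Let $\eta(x)\in E^\Z$ be the sequence of central words of the points $\Phi^n(x)$. The map $\eta$ is continuous on $Y$, and $\eta(\Sigma(z))$ is the coding of $z$ for $V$. Since $\Sigma(K)$ is dense in $Y$, we get $\eta(Y)=\Omega(F(V))$. Finally $\rho\circ\eta=f^{-1}$, so $\rho$ maps $\Omega(F(V))$ bijectively onto $\Omega(S_f)$.
\end{proof}

\begin{example}
Let $S$ be the Fibonacci set and let $f$ be a coding morphism for the prefix code $\{aa,ab,b\}$. By~\cite[Example 3.16]{BIE}, the set $f^{-1}(S)$ is not an interval exchange set. Nevertheless $S_f$ is conjugate to one.
\end{example}

\section{Decodings of tree sets}\label{secTree}
In this section we characterize the morphisms which decode a minimal tree set into a minimal tree set. Each statement about $\theta_{c,e}$ has a mirror image about $\tilde\theta_{c,e}$, obtained by reversing all words, and we use both.

\subsection{Rauzy morphisms}
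Let $S$ be a minimal tree set. We say that $\theta_{c,e}$ is a \emph{Rauzy morphism of $S$} if $L(e)=\{c\}$ and the right-special words $w$ such that $we\in S$ form a chain for the suffix order. Symmetrically, $\tilde\theta_{c,e}$ is a Rauzy morphism of $S$ if $R(e)=\{c\}$ and the left-special words $w$ such that $ew\in S$ form a chain for the prefix order. The name is justified by Proposition~\ref{propSteps} below.

Two distinct letters $c,e$ are \emph{right-adjacent} in a set $W$ if the set
\[
P=\{w\mid wc\in W\text{ and }we\in W\}
\]
is infinite. Note that $P$ contains the suffixes of its elements.

\begin{proposition}\label{propElem}
Let $\theta=\theta_{c,e}$.
\begin{enumerate}
\item[\rm(i)] If $\theta$ is a Rauzy morphism of a minimal tree set $S$ on $B$, then $S_\theta$ is a minimal tree set on $B$.
\item[\rm(ii)] Let $c,e$ be right-adjacent in a minimal tree set $W$ on $B$. Then the set $S$ of factors of $\theta(W)$ is a minimal tree set on $B$, $\theta$ is a Rauzy morphism of $S$, and $S_\theta=W$.
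\end{enumerate}
\end{proposition}
\begin{proof}
The morphism $\theta$ maps $B^\Z$ bijectively onto the set of words $x$ in which every $e$ is preceded by $c$ and $x_0\ne e$. Its inverse erases these occurrences of $c$.

In case (i), put $W=S_\theta$. Then $\theta$ conjugates $\Omega(W)$ with the first return map of $\Omega(S)$ to the clopen set $\{x_0\ne e\}$. So $W$ is uniformly recurrent and $S$ is the set of factors of $\theta(W)$. Since the extension graph of $\varepsilon$ in $S$ is connected, $c$ has a right extension other than $e$. Thus $W$ contains $c$, and it clearly contains the other letters. In case (ii), $\Omega(S)$ is the union of $\theta(\Omega(W))$ and its shift. So $S$ is uniformly recurrent, $c$ is the only left extension of $e$ in $S$, and $S_\theta=W$.

We now treat both cases together. The notation $G(w)$, $L(w)$, $P$ refers to $W$, with $G(w)$ and $L(w)$ empty if $w\notin W$. We write $G_S$ for extension graphs in $S$. Let $\bar G(w)$ be obtained from $G(w)$ by merging the right vertex $e$ into the right vertex $c$ and identifying parallel edges.

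A word of $S$ beginning with $e$ has only one left extension, so its graph is a tree. Every other word of $S$ is the image of a unique word under $\theta$. In a word $\theta(y)$, the only positions which do not separate images of letters are those preceding an $e$. Moreover $\theta(a)$ ends with $a$, and it begins with $a$ unless $a=e$. It follows that:
\begin{enumerate}
\item[(a)] $G_S(\varepsilon)$ is $\bar G(\varepsilon)$ with a pendant edge $(c,e)$ added;
\item[(b)] $G_S(\theta(w))=\bar G(w)$ if $w$ is nonempty and does not end with $c$;
\item[(c)] $G_S(\theta(w)c)$ is the union of $\bar G(wc)$ and of the star with edges $(a,e)$ for $a\in L(we)$.
\end{enumerate}
Put $M(w)=L(wc)\cap L(we)$. It is the set of common neighbours of the right vertices $c,e$ in $G(w)$, and the set of common vertices of the two graphs in (c). Also $aw\in P$ if and only if $a\in M(w)$.

\emph{Claim 1. If $\Card M(w)=1$ for all $w\in P$, then $W$ is a tree set if and only if $S$ is.} For $w\notin P$, the graphs $G(w)$ and $\bar G(w)$ are isomorphic. For $w\in P$, the second has one vertex and one edge fewer than the first, and as many components. So one is a tree if and only if the other is. In (c), if both graphs are nonempty, then $w\in P$ and they share exactly one vertex. The claim now follows from (a), (b) and (c).

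\emph{Claim 2. The set $P'$ of right-special words $u$ of $S$ with $ue\in S$ is a chain for the suffix order if and only if $P$ is.} By (c), one has $\theta(w)c\in P'$ if and only if $w\in P$. A nonempty word $u\in P'$ ends with $c$, and if it begins with $e$ then $cu\in P'$. So $P'$ is the set of suffixes of the words $\theta(w)c$ with $w\in P$. Since $\theta(a)$ ends with $a$, two words are comparable for the suffix order if and only if their images are. This proves the claim.

In case (i), $P$ is a chain by Claim 2, so $\Card M(w)\le1$. For $w\in P$ the graph in (c) is connected, so $M(w)\ne\emptyset$. By Claim 1, $W$ is a tree set.

In case (ii), $\Card M(w)\le1$ because $G(w)$ has no cycle. So $P$ has at most one word of each length. Being infinite, it has exactly one. Hence it is a chain, and $\Card M(w)=1$ for all $w\in P$. The two claims give the conclusion.
\end{proof}

\subsection{Adjacent letters}
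We say that $f$ is \emph{separating} on $W$ if $f(y)\neq f(y')$ whenever $y,y'$ are distinct points of $\Omega(W)$ with the same past or the same future. The following lemma shows that a fold can always be made between adjacent letters.

\begin{lemma}\label{lemAdj}
Let $S,W$ be minimal tree sets on $A,B$. Let $f$ be separating on $W$, with $f(W)\subset S$. If $f(b)$ is a prefix of $f(b')$ for two distinct letters $b,b'$, then there are right-adjacent letters $c,e$ of $W$ such that $f(c)$ is a proper prefix of $f(e)$.
\end{lemma}
\begin{proof}
By compactness, the following holds for all large $k$. If $y,y'\in\Omega(W)$ agree on $[-k,0[$ and $f(y),f(y')$ agree on $[0,k[$, then $y_0=y'_0$. Indeed, a limit of counterexamples would be a pair of distinct points with the same past and the same image. Set $m=k(\ell+1)$. Applying this $k$ times, we find that
\begin{equation}\label{eqLocal}
y_{[-k,0[}\ \text{ and }\ f(y)_{[0,m[}\ \text{ determine }\ y_{[0,k[}.
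\end{equation}
The mirror statement also holds for large $k$.

Let $\Gamma$ be the bipartite graph in which each $y\in\Omega(W)$ contributes an edge between the left vertex $(y_{[-k,0[},f(y)_{[-m,0[})$ and the right vertex $(y_{[0,k[},f(y)_{[0,m[})$. It is the image of the graph $G_{m,m}(\varepsilon)$ of $W$ under a graph morphism, so it is connected by Theorem~\ref{thACT}. Let $\Delta$ be the graph $G_{m,m}(\varepsilon)$ of $S$, which is a tree. Projection on the second coordinate is a graph morphism $\Gamma\to\Delta$. By~\eqref{eqLocal} and its mirror, it is injective on the neighbours of each vertex. So it maps paths without backtracking to paths without backtracking, and is therefore injective. We identify $\Gamma$ with a subtree of $\Delta$. Since $k$ is arbitrarily large, we have also shown that
\begin{equation}\label{eqPast}
\text{the past of $f(y)$ determines the past of $y$.}
\end{equation}

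Put $p=f(b)$. Let $H$ be the subgraph of $\Delta$ formed by the edges whose right vertex begins with $p$. It is isomorphic to $G_{m,m-|p|}(p)$, so it is a subtree of $\Delta$. Hence $\Gamma\cap H$ is connected. Label each right vertex of $\Gamma$ by its letter $y_0$. The graph $\Gamma\cap H$ has right vertices labelled $b$ and $b'$. Along a path joining them, some left vertex is adjacent to a vertex labelled $b$ and to a vertex labelled $b''\ne b$. This gives a word $s$ of length $k$ with $sb,sb''\in W$. Moreover $f(b'')$ and $p$ are prefixes of the same right vertex of $\Delta$, so one is a prefix of the other.

Some letter $b''$ serves for infinitely many $k$, and then $b,b''$ are right-adjacent. By K\"onig's lemma there is a left-infinite word $q$ such that $qb$ and $qb''$ are both pasts of points of $\Omega(W)$. Thus $f(b)\ne f(b'')$ by~\eqref{eqPast}. We take $\{c,e\}=\{b,b''\}$.
\end{proof}

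\subsection{The decomposition theorem}
We can now characterize the decodings which stay in the family of minimal tree sets.

\begin{theorem}\label{thTree}
Let $S$ be a minimal tree set on $A$ and let $f:B^*\to A^*$ be a morphism. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $S_f$ is a minimal tree set on $B$.
\item[\rm(ii)] $f$ is injective and $f(W)\subset S$ for some minimal tree set $W$ on $B$.
\item[\rm(iii)] $f=g\circ\theta_1\circ\cdots\circ\theta_n$ with $n\ge0$, where $g$ is a coding morphism for a finite $S$-maximal bifix code and each $\theta_i$ is a Rauzy morphism of $S_{g\circ\theta_1\circ\cdots\circ\theta_{i-1}}$.
\end{enumerate}
In {\rm(ii)} one necessarily has $W=S_f$.
\end{theorem}
\begin{proof}
Condition (iii) implies (i) by Theorem~\ref{thKnown}(iii) and Proposition~\ref{propElem}(i). It then implies (ii), since $g$ and the $\theta_i$ are injective.

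Assume (i) or (ii), and put $W=S_f$ in the first case. In both cases $W\subset S_f$, and $f$ is injective on $S_f$, by Lemma~\ref{lemInj} in the first case. By Proposition~\ref{propCut}, $f$ is separating on $W$. It is thus enough to prove the following.

\emph{If $f$ is separating on a minimal tree set $W$ on $B$ and $f(W)\subset S$, then {\rm(iii)} holds and $S_f=W$.}

We use induction on $\sum_{b\in B}|f(b)|$. Suppose first that $f$ is a coding morphism for a bifix code. By Theorem~\ref{thKnown}(i), it extends to a coding morphism $g$ for a finite $S$-maximal bifix code, defined on an alphabet $B'\supset B$. The set $g^{-1}(S)$ is uniformly recurrent and contains the infinite set $W$, so it equals $W$. Hence $B'=B$, $f=g$ and $S_f=W$.

Otherwise, up to reversal, $f(b)$ is a prefix of $f(b')$ for two distinct letters. Lemma~\ref{lemAdj} gives right-adjacent letters $c,e$ with $f(e)=f(c)u$ and $u\ne\varepsilon$. Let $f'(e)=u$ and let $f'$ agree with $f$ on the other letters. Then $f=f'\circ\theta$ with $\theta=\theta_{c,e}$. Let $W'$ be the set of factors of $\theta(W)$. By Proposition~\ref{propElem}(ii), it is a minimal tree set on $B$, $\theta$ is a Rauzy morphism of $W'$, and $W'_\theta=W$. Clearly $f'(W')\subset S$.

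We check that $f'$ is separating on $W'$. Let $x,x'\in\Omega(W')$ have the same past or the same future, with $f'(x)=f'(x')$. Move the origin of both words to a position of their common half which carries a letter other than $e$. They still have the same past or the same future, and the same image. They now have the form $\theta(y),\theta(y')$, where $y,y'\in\Omega(W)$ have the same past or the same future and $f(y)=f(y')$. Hence $y=y'$ and $x=x'$.

By induction, $f'$ satisfies (iii) and $S_{f'}=W'$. So $f$ satisfies (iii) and $S_f=W'_\theta=W$.
\end{proof}

For the full inverse image, only maximal bifix codes remain. This is the converse of the main theorem of~\cite{MBD}.

\begin{corollary}\label{corInv}
Let $S$ be a minimal tree set on $A$ and let $f:B^*\to A^*$ be a morphism. Then $f^{-1}(S)$ is a minimal tree set on $B$ if and only if $f$ is a coding morphism for a finite $S$-maximal bifix code.
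\end{corollary}
\begin{proof}
The condition is sufficient by Theorem~\ref{thKnown}(iii). Conversely, $W=f^{-1}(S)$ is biextendable, so $W=S_f$ and $f$ has the form (iii) of Theorem~\ref{thTree}. Suppose that $n\ge1$, with for instance $\theta_n=\theta_{c,e}$. Then $f(c)$ is a prefix of $f(e)$, so $we\in W$ implies $wc\in W$. As in the proof of Proposition~\ref{propElem}(ii), the words $w$ with $wc,we\in W$ form a chain. Hence all points of $[\cdot e]$ have the same past. This past contains an $e$, so it is periodic, a contradiction.
\end{proof}

When the alphabets have the same size, injectivity is automatic.

\begin{corollary}\label{corSame}
Let $S,W$ be minimal tree sets on $A,B$ with $\Card A=\Card B$, and let $f$ be a morphism with $f(W)\subset S$. Then $W=S_f$, and $f$ has the form {\rm(iii)} of Theorem~\ref{thTree} with $g$ a bijection from $B$ onto $A$.
\end{corollary}
\begin{proof}
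Let $\lambda:A^*\to\Z$ be an additive morphism vanishing on $f(B)$. Every word of $S$ is a factor of a word of $f(W)$, so $\lambda$ is bounded on $S$. Let $u\in S$ maximize $\lambda$. Then $\lambda(r)\le0$ for each first return word $r$ to $u$. The future of a point of $[u\cdot]$ is a product of first return words in which each of them occurs infinitely often. Boundedness therefore forces $\lambda(r)=0$ for all $r$, and $\lambda=0$ by Theorem~\ref{thACT}.

Thus the incidence matrix of $f$ has rank $\Card A=\Card B$. If $f$ were not injective, the defect theorem~\cite[Chapter 6]{Lothaire} would give $f(B)\subset Y^*$ with $\Card Y<\Card B$, and the rank would be smaller. So Theorem~\ref{thTree} applies, and $g(B)=A$ by Theorem~\ref{thKnown}(ii).
\end{proof}

\section{Decodings of regular interval exchange sets}\label{secIET}
\subsection{Bifix codes and Rauzy induction}
We first identify the Rauzy morphisms of an interval exchange set.

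\begin{proposition}\label{propSteps}
Let $T$ be regular and let $S=F(T)$. The Rauzy morphisms of $S$ are the morphisms of the two steps of Rauzy induction of $T$. If such a step has morphism $\theta$ and leads to $V$, then $S_\theta=F(V)$.
\end{proposition}
\begin{proof}
One has $L(e)=\{c\}$ if and only if $I_e\subset J_c$. A word $w$ is right-special with $we\in S$ if and only if $J_w$ meets $I_e$ without being contained in it. This means that an end of $I_e$ is interior to $J_w$.

If $I_e$ is the first or the last interval, only one of its ends can be interior to some $J_w$. There is then at most one such $w$ of each length, and these words form a chain. Otherwise, by Lemma~\ref{lemPi}(i), each end of $I_e$ is interior to some $J_w$ with $w$ of any given length. For large lengths the two words are distinct, and we do not have a chain. This settles the case of $\theta_{c,e}$. For $\tilde\theta_{c,e}$, exchange the roles of the intervals $I$ and $J$.

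Finally $F(V)\subset S_\theta$, and $S_\theta$ is uniformly recurrent by Proposition~\ref{propElem}(i). So the two sets are equal.
\end{proof}

The following is our main result.

\begin{theorem}\label{thMain}
Let $T$ be a regular interval exchange on $A$, let $S=F(T)$, and let $f:B^*\to A^*$ be a morphism. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $S_f$ is a regular interval exchange set on $B$.
\item[\rm(ii)] $S_f$ is a minimal tree set on $B$.
\item[\rm(iii)] $f$ is injective and maps some regular interval exchange set on $B$ into $S$.
\item[\rm(iv)] $f=g\circ\theta_1\circ\cdots\circ\theta_n$, where $g$ is a coding morphism for a finite $S$-maximal bifix code and $\theta_1,\ldots,\theta_n$ are the morphisms of $n\ge0$ successive steps of Rauzy induction starting from $T_g$.
\end{enumerate}
Moreover, $f^{-1}(S)$ is a regular interval exchange set on $B$ if and only if $f$ is a coding morphism for a finite $S$-maximal bifix code.
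\end{theorem}
\begin{proof}
Regular interval exchange sets are minimal tree sets by Theorem~\ref{thFZ}. So (i) implies (ii), and (iii) implies (ii) by Theorem~\ref{thTree}.

By Theorem~\ref{thKnown}(iv), $S_g=F(T_g)$ with $T_g$ regular. Applying Proposition~\ref{propSteps} $n$ times, we see that (iv) is the same as condition (iii) of Theorem~\ref{thTree}. We also see that, when it holds, $S_f$ is the set of the regular transformation reached after the $n$ steps. Thus (ii) implies (iv), and (iv) implies (i) and (iii).

The last assertion follows from Corollary~\ref{corInv} and Theorem~\ref{thKnown}(iv).
\end{proof}

By Corollary~\ref{corSame}, a morphism which maps a regular exchange set of $s$ intervals into another one is, up to renaming the letters, a product of steps of Rauzy induction. This applies in particular to any substitution which fixes the coding of an orbit of a regular interval exchange.

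\begin{example}
Let $T$ be the rotation by $\alpha=(3-\sqrt5)/2$, with $I_a=[0,1-\alpha[$ and $I_b=[1-\alpha,1[$. Then $S$ is the Fibonacci set. Let $g(u)=aa$, $g(v)=ab$, $g(w)=ba$. For $T_g$ we have
\[
I_u=[0,1-2\alpha[\ \subset J_v=[0,\alpha[,\qquad J_u=[2\alpha,1[\ \subset I_w=[1-\alpha,1[.
\]
The two Rauzy morphisms are $u\mapsto vu$ and $u\mapsto uw$. Hence the codes $\{abaa,ab,ba\}$ and $\{aaba,ab,ba\}$, which are not bifix, decode $S$ into regular exchange sets of three intervals.
\end{example}

\subsection{Exchanges with flips}
We now let $S$ vary as well. An \emph{interval exchange with flips} $\tau$ on $A$ is given by two families $(I_a)$ and $(J_a)$ of disjoint nonempty open intervals, each covering $[0,1]$ up to a finite set, and by an isometry from $I_a$ onto $J_a$ for each $a$. The open intervals $I_w$, $J_w$ and the set $F(\tau)$ are defined as before. A letter is \emph{flipped} if its isometry is decreasing. A word $w\in F(\tau)$ is \emph{even} if it has an even number of flipped letters, that is, if $\tau^{|w|}$ is a translation on $I_w$. Minimal exchanges with flipped letters exist~\cite{Nogueira}, and the sets $F(\tau)$ are characterized in~\cite{FHZ}.

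The idea of the next proof is that the interval can be recovered from $\Omega(S)$ by identifying points with the same past or the same future. It is modelled on the compact heart of~\cite{CHL}.

\begin{theorem}\label{thFlips}
Let $S$ be a minimal tree set on $A$ and let $f:B^*\to A^*$ be a morphism. Then $f^{-1}(S)$ is a regular interval exchange set on $B$ if and only if the following two conditions hold.
\begin{enumerate}
\item[\rm(i)] $f$ is a coding morphism for a finite $S$-maximal bifix code $X$.
\item[\rm(ii)] $S=F(\tau)$ for an interval exchange with flips $\tau$ for which all words of $X$ are even.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $W=f^{-1}(S)$. Assume (i) and (ii). Then $W$ is a minimal tree set on $B$. Since $X$ is bifix, the intervals $I_{f(b)}$ are pairwise disjoint, and so are the $J_{f(b)}$. Their positions define two orders $<_1$ and $<_2$ on $B$. Let $(b,c),(b',c')$ be edges of the graph $G(w)$ of $W$, with $b<_2b'$. Choose $z\in J_{f(b)}\cap I_{f(wc)}$ and $z'\in J_{f(b')}\cap I_{f(wc')}$. Then $z<z'$. As $f(w)$ is even, $\tau^{|f(w)|}$ translates these points into $I_{f(c)}$ and $I_{f(c')}$, whence $c\le_1c'$. So $W$ is planar, and Theorem~\ref{thFZ} applies.

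Conversely, let $W=F(V)$ with $V$ regular. Condition (i) holds by Corollary~\ref{corInv}. Since $X$ is $S$-maximal as a prefix code and as a suffix code, each future and each past in $\Omega(S)$ factorizes uniquely over $X$. So $f:\Omega(W)\to\Omega(S)$ is a homeomorphism, which is bijective on pasts and on futures. Put $\psi=\pi_V\circ f^{-1}$. This is a continuous map from $\Omega(S)$ onto $[0,1]$. By Lemma~\ref{lemPi}, it identifies two points exactly when they have the same past or the same future. Its fibres are finite, and all but countably many are singletons.

Let $\mu$ be an invariant probability measure on $\Omega(S)$. It has full support and no atom, and so does $\psi_*\mu$. Composing $\psi$ with an increasing homeomorphism $h$ of $[0,1]$, we may assume that $\psi_*\mu$ is Lebesgue measure.

We claim that $\psi([\cdot a])$ is an interval. Let $\delta>0$. By compactness there is $n$ such that $|\psi(x)-\psi(x')|<\delta$ whenever $x,x'$ agree on $[-n,0[$ or on $[0,n[$. Since $G_{n,n}(a)$ is connected, any two points of $[\cdot a]$ are joined by a finite sequence of points of $[\cdot a]$ in which consecutive points agree in this way. So the compact set $\psi([\cdot a])$ has no gap of length $\delta$ or more. This proves the claim, and the same argument applies to $\psi([a\cdot])$.

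Let $I_a$ and $J_a$ be the interiors of these intervals. By the properties of the fibres, they are nonempty, the $I_a$ are pairwise disjoint, and so are the $J_a$. In particular $\psi^{-1}(I_a)\subset[\cdot a]$ and $\psi^{-1}(J_a)\subset[a\cdot]$. Two points of $[\cdot a]$ have the same past or the same future if and only if their shifts do. Hence there is a bijection $\tau_a:\overline{I_a}\to\overline{J_a}$ with $\tau_a\circ\psi=\psi\circ\sigma$ on $[\cdot a]$. It is continuous by compactness, hence monotone. It preserves Lebesgue measure because $\mu$ is invariant, so it is an isometry. These maps define an exchange with flips $\tau$.

If $\psi(x)\in I_w$, then $x\in[\cdot w]$. So $F(\tau)\subset S$. If $w\in S$, the uncountable set $[\cdot w]$ contains a point $x$ whose orbit avoids the finitely many preimages of the ends of the $I_a$. Then $\psi(x)\in I_w$. Thus $F(\tau)=S$. Finally, $\sigma^{|f(b)|}\circ f=f\circ\sigma$ on $[\cdot b]$. So on $I_{f(b)}$ the map $\tau^{|f(b)|}$ is the conjugate by $h$ of a translation of $V$. It is increasing, and $f(b)$ is even.
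\end{proof}

\section{Morphisms between interval exchange sets}\label{secMorph}
In this last section we remove the injectivity hypothesis from Theorem~\ref{thMain}(iii), and we allow erasing morphisms. We show that the only morphisms are the geometric ones. They correspond to speedups, in the sense of~\cite{AAO}, of a first return map to a subinterval.

\begin{theorem}\label{thRigid}
Let $T,U$ be regular interval exchanges on $A,B$. Let $f:B^*\to A^*$ be a morphism which does not erase all letters. Then $f(F(U))\subset F(T)$ if and only if there is an interval exchange $V$ of a semi-interval $K\subset[0,1[$, with partition $(K_b)_{b\in B}$, such that $F(V)=F(U)$ and, for all $b\in B$,
\[
K_b\subset I_{f(b)},\qquad V=T^{|f(b)|}\ \text{ on } K_b .
\]
In this case $f$ is nonerasing.
\end{theorem}
\begin{proof}
Denote by $K_w$ the intervals of $V$. The condition gives $K_w\subset I_{f(w)}$, so it is sufficient.

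Conversely, put $S=F(T)$ and $W=F(U)$. Denote by $I'_w,J'_w,\beta_w$ the intervals and translation values of $U$. By uniform recurrence, there is $r$ such that every word of $W$ of length $r$ has a nonempty image. So $f$ maps $\Omega(W)$ continuously into $\Omega(S)$, pasts to pasts and futures to futures. By Lemma~\ref{lemPi}, $\pi_T\circ f=\varphi\circ\pi_U$ for a continuous map $\varphi:[0,1]\to[0,1]$. For $w\in W$ and $z\in\overline{I'_w}$, we have
\begin{equation}\label{eqPhi}
\varphi(z)\in\overline{I_{f(w)}},\qquad \varphi(z+\beta_w)=\varphi(z)+\alpha_{f(w)} .
\end{equation}
The main point is to prove that $\varphi$ is strictly monotone.

\emph{Step 1: local properties propagate.} Let $D$ be a nonempty open subinterval of $[0,1]$ and let $z\in\,]0,1[$. The forward and the backward orbits of $z$ both meet $D$. By Lemma~\ref{lemPi}(i), there is $w$ such that either $z$ is interior to $I'_w$ and $z+\beta_w\in D$, or $z$ is interior to $J'_w$ and $z-\beta_w\in D$. By~\eqref{eqPhi}, the graph of $\varphi$ near $z$ is a translate of a piece of its graph over $D$.

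Consequently, if $\varphi$ is injective on $D$, it is strictly monotone on $[0,1]$. If $\varphi$ were constant on $D$, it would be constant on $[0,1]$. Then $\alpha_{f(b)}=0$ for a letter $b$ with $f(b)\ne\varepsilon$, and $T$ would have a periodic point. So $\varphi$ is constant on no nondegenerate interval. Assume, for a contradiction, that it is injective on none.

\emph{Step 2: many preimages.} We claim that for each $N$ there are disjoint compact intervals $D_1,\ldots,D_N$ whose images contain a common nondegenerate interval $\Lambda$. This is clear for $N=1$. Given such intervals, choose a nondegenerate interval $D\subset D_N$ with $\varphi(D)\subset\Lambda$. There are $z_1<z<z_2$ in $D$ with $\varphi(z_1)=\varphi(z_2)\ne\varphi(z)$. Let $t$ be the midpoint of these two values. Choose $z'\in\,]z_1,z[$ and $z''\in\,]z,z_2[$ with $\varphi(z')=\varphi(z'')=t$. Replace $D_N$ by the two intervals $[z_1,z']$ and $[z'',z_2]$, and $\Lambda$ by the interval between $\varphi(z_1)$ and $t$. This proves the claim for $N+1$.

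\emph{Step 3: counting factors.} Fix $N$. Choose $v\in S$ with $\overline{I_v}\subset\Lambda$, and $M$ such that $v$ occurs in every word of $S$ of length $M$. Choose $k$ such that no $\overline{I'_w}$ with $|w|=k$ meets two of the $D_j$. Let $n>M$.

For each $u\in S$ of length $n$, fix $x\in[\cdot u]$ such that every shift of $x$ is alone in its fibre for $\pi_T$. This excludes only countably many points. Fix also $t$ with $1\le t\le M$ and $\sigma^tx\in[\cdot v]$. For $1\le j\le N$, there is $y^j\in\Omega(W)$ with $\pi_U(y^j)\in D_j$ and $\varphi(\pi_U(y^j))=\pi_T(\sigma^tx)$. Then $f(y^j)=\sigma^tx$, and the $N$ words $y^j_{[0,k[}$ are distinct.

Let $-p$ be the index of the letter of $y^j$ whose image covers the position $-t$. Let $i$ be the offset of this position in that image. Thus $0\le i<\ell$ and $1\le p\le rt\le rn$. Associate with $(u,j)$ the pair $(i,w)$, where $w$ is the factor of $y^j$ of length $rn+k$ starting at $-p$.

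This pair determines $u$, which is the factor of $f(w)$ of length $n$ at position $i$. Hence it determines $x$ and $t$. The equation $|f(w_{[0,p[})|=t+i$ leaves at most $r$ values for $p$. Each of them determines $y^j_{[0,k[}=w_{[p,p+k[}$, and so $j$. Therefore
\[
N\Card(S\cap A^n)\le r\ell\,\Card(W\cap B^{rn+k}).
\]
Letting $n\to\infty$ gives $N(\Card A-1)\le r^2\ell(\Card B-1)$. This is absurd for large $N$. So $\varphi$ is strictly monotone.

\emph{Step 4: the transformation $V$.} Let $K$ and $K_b$ be the semi-intervals with closures $\varphi([0,1])$ and $\varphi(\overline{I'_b})$. The $K_b$ form a partition of $K$. By~\eqref{eqPhi}, $K_b\subset I_{f(b)}$, and $K_b+\alpha_{f(b)}$ has closure $\varphi(\overline{J'_b})$. So these translates also form a partition of $K$, and the formula in the statement defines an interval exchange $V$. By~\eqref{eqPhi} and induction on $|w|$, the map $\varphi$ sends the interior of $I'_w$ onto the interior of $K_w$. Hence $F(V)=F(U)$.

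Finally, if $f(b)=\varepsilon$, then $V$ is the identity on $K_b$ and $b^*\subset W$. This contradicts uniform recurrence.
\end{proof}

The following classical example shows that noninjective morphisms do occur.

\begin{example}
Let $T$ be the rotation by $\alpha=(3-\sqrt5)/2$ as above. Take $t\notin\Z+\alpha\Z$ with $1-\alpha<t<1$. The first return map $V$ of $T$ to $K=[0,t[$ exchanges
\[
K_u=[0,t-\alpha[,\qquad K_v=[t-\alpha,1-\alpha[,\qquad K_w=[1-\alpha,t[ .
\]
It is regular, since $t-\alpha$ and $1-\alpha$ lie in distinct infinite orbits of $T$. The corresponding morphism is $f(u)=a$, $f(v)=ab$, $f(w)=b$. It maps $F(V)$ into the Fibonacci set $S$, but $f(v)=f(uw)$. By Theorem~\ref{thMain}, the decoding $S_f$ is strictly larger than $F(V)$.
\end{example}

\end{document}
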